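\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sig}{\Sigma}
\newcommand{\Ktt}{K_{3,3}}
\newcommand{\cf}{\mathcal{F}}

\begin{document}

\title{A short proof of the excluded minor theorem for embeddability into a compact surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Georgakopoulos's theorem that eight excluded minors characterise the countable graphs embeddable into some compact surface.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}[Georgakopoulos \cite{Geo}]\label{main}
A countable graph embeds into some compact surface if and only if none of $\Sig_1,\dots,\Sig_8$ is a minor of it. The surface can then be chosen orientable.
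\end{theorem}

Here $\Sig_8=K_{3,\omega}$, and the other seven graphs come from a single construction. Given a finite graph $K$ and $Y\subseteq V(K)$, take countably infinitely many disjoint copies of $K$, and for each $y\in Y$ identify all copies of $y$, merging parallel edges. Call the result $K^Y$. Then $\Sig_1,\dots,\Sig_7$ are all the graphs $K^Y$ with $K\in\{K_5,\Ktt\}$ and $|Y|\le 2$:

\begin{center}
\begin{tabular}{c|cccc}
$Y$ & empty & one vertex & adjacent pair & non-adjacent pair\\ \hline
$K=K_5$ & $\Sig_1$ & $\Sig_3$ & $\Sig_5$ & \\
$K=\Ktt$ & $\Sig_2$ & $\Sig_4$ & $\Sig_6$ & $\Sig_7$
\end{tabular}
\end{center}

Robertson \& Seymour \cite{RS} proved that the finite versions of these graphs are the unavoidable minors in finite graphs of large Euler genus, and Christian, Richter \& Salazar \cite{CRS} obtained a similar result for graph-like continua. We use neither result.

\medskip
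Our argument also yields a second theorem of \cite{Geo}. A \emph{finitary decomposition} expresses a graph as a union of finitely many subgraphs, its \emph{pieces}, any two of which have finite intersection.

\begin{theorem}[\cite{Geo}]\label{decomp}
The countable graphs embeddable into a compact (orientable) surface are exactly those having a finitary decomposition with planar pieces.
\end{theorem}

In \cite{Geo}, Theorem~\ref{decomp} comes first. It is proved by cutting up an embedded graph, using Youngs' theorem on minimum genus embeddings and a compactness lemma for arbitrary orientable surfaces. Theorem~\ref{main} is then reduced to the problem of adding one vertex to an embeddable graph. An analysis of relative outerplanarity and of critical vertices produces twelve marked minors, each of which is finally converted into some $\Sig_i$.

We avoid all these steps by obtaining the decomposition directly from the excluded minors. The proof rests on two observations, each proved by taking maximal families of finite subgraphs.
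\begin{itemize}
\item If $\Sig_1,\dots,\Sig_7$ are excluded, then some finite vertex set $W$ contains \emph{at least three} vertices of every subdivision of $K_5$ or $\Ktt$.
\item If $\Sig_8$ is excluded, then for every finite vertex set $W$ there is a finitary decomposition in which each piece has \emph{at most two} vertices in $W$.
\end{itemize}
The pieces are therefore planar. This is done in Section~\ref{sec decomp}. In Section~\ref{sec glue} we join the pieces by handles, and in Section~\ref{sec proof} we deduce both theorems.

\medskip
Several ingredients have precedents. Finitary decompositions, and the idea of spending one handle on each identification of two vertices, are from \cite[\S 3]{Geo}. Greedy packings of minors that are disjoint, or share one vertex, appear in \cite[\S\S 4--5]{Geo}. The families from which we extract the $\Sig_i$ are infinite analogues of the junctions of \cite[\S 2]{RS}, and a packing argument that limits the number of attached apex vertices to two occurs in \cite[\S 3]{RS}. Our construction of $W$ follows the pattern of the proof of the sunflower lemma of Erd\H{o}s \& Rado \cite{ER}.

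\section{Preliminaries}\label{prels}

Graphs are simple and countable. A graph $H$ is a \emph{minor} of $G$ if there are disjoint non-empty \emph{branch sets} $B_v\subseteq V(G)$, $v\in V(H)$, each inducing a connected subgraph, such that $G$ has a $B_u$--$B_v$ edge whenever $uv\in E(H)$. Branch sets may be infinite.

A \emph{surface} is a connected 2-manifold, with no boundary unless we say otherwise. An \emph{embedding} of a graph into a surface is an injective map of the associated 1-complex that is continuous on each closed edge. Equivalently, as in \cite{Geo}, it restricts to a topological embedding of every finite subgraph. A graph is \emph{planar} if it embeds into the sphere. A \emph{Kuratowski subgraph} is a subgraph that is a subdivision of $K_5$ or $\Ktt$; in particular it is finite.

We quote three classical facts. The first is Kuratowski's theorem for countable graphs.

\begin{theorem}[\cite{DS}]\label{kur}
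A countable graph is planar if and only if it has no Kuratowski subgraph.
\end{theorem}

The second is the tameness of arcs, a standard consequence of the Schoenflies theorem (see \cite[Chapter 10]{Moise}). Every arc in a surface has arbitrarily small open neighbourhoods homeomorphic to the plane, in such a way that the arc corresponds to a straight segment. Thus a surface can be cut open along any arc.

The third is needed only for the easy direction of Theorem~\ref{main}, which we treat as in \cite{Geo}. For $i\le7$, define $\Sig_i(n)$ like $\Sig_i$ but with $n$ copies of $K$, and let $\Sig_8(n):=K_{3,n}$.

\begin{theorem}[see {\cite[\S 2.2.2]{FK}}]\label{genus}
If $\Sig_i(n)$ embeds into a compact surface of Euler genus $g$, then $n\le 2g+2$.
\end{theorem}

For $i\le 6$ this follows from the additivity of Euler genus \cite[Theorem~1]{Miller}, and for $i=7,8$ from Euler's bound $|E|\le 2|V|-4+2g$ for bipartite graphs.

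\section{Decomposing into planar pieces}\label{sec decomp}

In this section we prove the two observations from the introduction.

\begin{lemma}\label{three}
If none of $\Sig_1,\dots,\Sig_7$ is a minor of $G$, then some finite $W\subseteq V(G)$ contains at least three vertices of every Kuratowski subgraph of $G$.
\end{lemma}

\begin{proof}
For $k=0,1,2,3$ we find a finite set $W_k$ containing at least $k$ vertices of every Kuratowski subgraph. Let $W_0:=\emptyset$. Given $W_k$ with $k\le 2$, consider the Kuratowski subgraphs with exactly $k$ vertices in $W_k$, and let $\cf$ be a maximal family of these that are pairwise disjoint outside $W_k$. Put
\[
W_{k+1}:=W_k\cup\bigcup_{H\in\cf}V(H).
\]
By maximality, every Kuratowski subgraph with exactly $k$ vertices in $W_k$ has a further vertex in $W_{k+1}$. So we need only show that $\cf$ is finite.

Each $H\in\cf$ is a subdivision of some $K\in\{K_5,\Ktt\}$, so we can partition $V(H)$ into the branch sets $B^H_v$, $v\in V(K)$, of a $K$ minor. Let $X:=V(H)\cap W_k$, and define $\varphi\colon X\to V(K)$ by $x\in B^H_{\varphi(x)}$. There are only finitely many possible triples $(K,X,\varphi)$. If $\cf$ is infinite, then all members of some infinite $\cf'\subseteq\cf$ have the same triple. The vertex sets of any two of them meet exactly in $X$.

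Let $Y:=\varphi(X)$. For $y\in Y$, the sets $B^H_y$, $H\in\cf'$, have a common vertex, so their union $B_y$ is connected. The sets $B_y$ with $y\in Y$, and $B^H_v$ with $v\notin Y$ and $H\in\cf'$, are pairwise disjoint, because each $x\in X$ lies only in $B_{\varphi(x)}$. They are thus the branch sets of a $K^Y$ minor, each $H\in\cf'$ supplying the edges of one copy of $K$. As $|Y|\le k\le 2$, this is one of $\Sig_1,\dots,\Sig_7$, a contradiction.
\end{proof}

\begin{lemma}\label{two}
If $K_{3,\omega}$ is not a minor of $G$, and $W\subseteq V(G)$ is finite, then $G$ has a finitary decomposition in which each piece contains at most two vertices of $W$.
\end{lemma}

\begin{proof}
Let $\cf$ be a maximal family of pairwise disjoint, finite, connected subgraphs of $G-W$, each having at least three neighbours in $W$. If $\cf$ were infinite, then infinitely many of its members would be adjacent to the same three vertices of $W$, giving a $K_{3,\omega}$ minor. Hence $S:=\bigcup_{H\in\cf}V(H)$ is finite. Every component $C$ of $G-(W\cup S)$ has at most two neighbours in $W$, since otherwise a finite connected subgraph of $C$ could be added to $\cf$.

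For each $X\subseteq W$ with $|X|\le 2$, let $G_X$ be the subgraph of $G$ induced by $X$, $S$, and all those components $C$ whose set of neighbours in $W$ is exactly $X$. These finitely many subgraphs cover $V(G)$. They also cover $E(G)$: an edge meeting a component $C$ lies in the $G_X$ containing $C$, and any other edge $uv$ lies in $G_{\{u,v\}\cap W}$. Any two of them meet only within the finite set $W\cup S$, and $V(G_X)\cap W=X$.
\end{proof}

\begin{corollary}\label{pieces}
If none of $\Sig_1,\dots,\Sig_8$ is a minor of $G$, then $G$ has a finitary decomposition with planar pieces.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{two} to the set $W$ of Lemma~\ref{three}. No piece contains a Kuratowski subgraph, so each is planar by Theorem~\ref{kur}.
\end{proof}

\section{Reassembling the pieces}\label{sec glue}

We now turn such a decomposition into an embedding. In a finite graph, identifying two vertices costs at most one handle. An embedded infinite graph may leave no free disc on which to attach the handle, so we reserve room for it with pendant edges.

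\begin{lemma}\label{handle}
Let $uu'$ and $vv'$ be disjoint edges of a graph $H$, where $u'$ and $v'$ have degree $1$. If $H$ embeds into a compact orientable surface, then so does the (multi)graph obtained from $H-\{u',v'\}$ by identifying $u$ with $v$.
\end{lemma}

\begin{proof}
Let $H$ be embedded in such a surface $M$, and cut $M$ open along the arcs $uu'$ and $vv'$. This gives a compact orientable surface $N$ with two boundary circles, and a continuous map $\pi\colon N\to M$ folding these circles onto the two arcs. Interior points of the two arcs have two preimages, and every other point of $M$ has exactly one.

For any other edge $e$ of $H$, the map $\pi^{-1}(e)\to e$ is therefore a continuous bijection between compact Hausdorff spaces, hence a homeomorphism. So $\pi^{-1}$ embeds $H-\{u',v'\}$ into $N$. The image meets one boundary circle only in $u$, and the other only in $v$. Glue the two circles by a homeomorphism that takes $u$ to $v$ and reverses their boundary orientations. The result is a compact orientable surface containing the required graph.
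\end{proof}

\begin{corollary}\label{embed}
If $G$ has a finitary decomposition with planar pieces, then $G$ embeds into a compact orientable surface.
\end{corollary}

\begin{proof}
We may assume that each edge lies in just one piece. Then $G$ arises from the disjoint union $P$ of the pieces by finitely many successive identifications of two distinct vertices. For each of these identifications, attach to $P$ in advance two new pendant edges, one at (a representative of) each of the two vertices. The resulting graph has no Kuratowski subgraph, so it embeds into the sphere by Theorem~\ref{kur}. Now apply Lemma~\ref{handle} once for each identification.
\end{proof}

\section{The eight excluded minors}\label{sec proof}

It remains to combine these results.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{decomp}]
We show that the following are equivalent for a countable graph $G$:
\begin{enumerate}
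\item[(i)] none of $\Sig_1,\dots,\Sig_8$ is a minor of $G$;
\item[(ii)] $G$ has a finitary decomposition with planar pieces;
\item[(iii)] $G$ embeds into a compact orientable surface;
\item[(iv)] $G$ embeds into a compact surface.
\end{enumerate}
Corollary~\ref{pieces} gives (i)$\Rightarrow$(ii), Corollary~\ref{embed} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

For (iv)$\Rightarrow$(i), suppose that $G$ embeds into a compact surface $M$ and has a $\Sig_i$ minor. Each $\Sig_i(n)$ is a finite minor of $G$, hence a minor of a finite subgraph of $G$, and so it embeds into $M$. For large $n$ this contradicts Theorem~\ref{genus}.
\end{proof}

\section{Final remarks}

The proofs of Lemmas~\ref{three} and~\ref{two} do not depend on countability. Thus a graph of any cardinality with no $\Sig_i$ minor has a finitary decomposition whose pieces contain no Kuratowski subgraph.

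Our argument does not yield the finite theorem of Robertson \& Seymour \cite{RS}. We put whole Kuratowski subgraphs into $W$, so excluding the graphs $\Sig_i(n)$ for a fixed $n$ gives no bound on $|W|$. No such bound exists: projective grids have no $\Sig_i(5)$ minor by Theorem~\ref{genus}, yet they cannot all be made planar by deleting a bounded number of vertices. For Theorem~\ref{main} it is enough that $W$ is finite.

\begin{thebibliography}{9}

\bibitem{CRS}
R.~Christian, R.~B. Richter and G.~Salazar.
Embedding a graph-like continuum in some surface.
\emph{J. Graph Theory} 79 (2015), 159--165.

\bibitem{DS}
G.~A. Dirac and S.~Schuster.
A theorem of Kuratowski.
\emph{Indag. Math.} 16 (1954), 343--348.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{FK}
R.~Fulek and J.~Kyn\v{c}l.
The $\mathbb{Z}_2$-genus of Kuratowski minors.
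\emph{Discrete Comput. Geom.} 68 (2022), 425--447. arXiv:1803.05085.

\bibitem{Geo}
A.~Georgakopoulos.
The excluded minors for embeddability into a compact surface.
arXiv:2301.11042.

\bibitem{Miller}
G.~L. Miller.
An additivity theorem for the genus of a graph.
\emph{J. Combin. Theory Ser. B} 43 (1987), 25--47.

\bibitem{Moise}
E.~E. Moise.
\emph{Geometric Topology in Dimensions 2 and 3}.
Springer, 1977.

\bibitem{RS}
N.~Robertson and P.~Seymour.
Excluding sums of Kuratowski graphs.
\emph{J. Combin. Theory Ser. B} 178 (2026), 323--353. arXiv:2405.05384.

\end{thebibliography}

\end{document}
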